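\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\begin{document}

\begin{abstract}
Two finite families of increasing linear fractional maps, each of which tiles the unit interval, determine a conjugate equation of de Rham type.
For nonexpanding hyperbolic families, Okamura wrote the Hausdorff dimension of the measure induced by the solution as a ratio of two integrals.
We prove this formula whenever the equation has a unique continuous solution.
The stationary distribution in it is replaced by a stationary Radon measure, which may be infinite.
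We determine all pairs for which the dimension is $0$ or $1$, and obtain a dichotomy of Bishop--Steger type.
We also show that the dimension is nowhere a differentially algebraic function of the coefficients of a hyperbolic pair.
In this sense, the known closed formulas have no general extension.
\end{abstract}

\title[The dimension formula without hyperbolicity]{The dimension formula for linear fractional conjugate equations without hyperbolicity, and its differential transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Conjugate equations, parabolic fixed points, Hausdorff dimension, infinite stationary measures, differential transcendence}
\subjclass[2020]{Primary 37E05, 28A80, 39B12; Secondary 37A40, 37C45, 12H05}
\maketitle

\section{Introduction}\label{sec:intro}

Fix $N \ge 2$.
This paper concerns continuous solutions $\varphi : [0,1] \to [0,1]$ of
\begin{equation}\label{eq:conj}
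g_i \circ \varphi = \varphi \circ f_i, \ \ \ 0 \le i \le N-1.
\end{equation}
Here the source system $f = \{f_i\}$ and the target system $g = \{g_i\}$ consist of increasing linear fractional maps whose images tile $[0,1]$ from left to right.
Such equations go back to de Rham \cite{dR57}, and their solutions include Lebesgue's singular function and Minkowski's question-mark function.
A strictly increasing solution conjugates the two interval maps whose inverse branches are $f_i$ and $g_i$.
The singularity of a solution is measured by the Hausdorff dimension of the measure $\mu_{\varphi}$ with distribution function $\varphi$.

Kinney \cite{K60} found an integral formula for this dimension for the question-mark function.
Bounds for it and criteria for singularity were obtained in \cite{O14, O24}, and Jordan, Kesseb\"ohmer, Pollicott and Stratmann \cite{JKPS09} proved a dichotomy between smooth and singular conjugacies for uniformly expanding maps.
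The closest earlier work is that of Okamura \cite{O26}, in which all the derivatives $f_i'$ and $g_i'$ are at most $1$.
Assuming that both systems are hyperbolic, he proved that
\[ \dim_H \mu_{\varphi} = \frac{\int S \, d\nu}{\int \Lambda \, d\nu}, \]
where $S$ and $\Lambda$ are explicit functions and $\nu$ is the stationary distribution of an explicit Markov chain, and that this number is $1$ only if $\varphi$ is linear fractional.
He also showed that the dimension vanishes if $f$ is hyperbolic and $g$ is parabolic, and he evaluated the ratio by dilogarithms in some cases.
Two matters are left open there: the dimension for parabolic source systems \cite[Remark 7.3 (3)]{O26}, and the existence of a general closed form \cite[Remark 6.5 (3)]{O26}.

Our first result is that the formula holds for every pair for which \eqref{eq:conj} has a unique continuous solution (Theorem \ref{thm:dim}).
No condition is imposed on $f$, and the maps need not be contractions.
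If $g$ is parabolic, then the Markov chain has no stationary distribution.
It does have a stationary Radon measure, unique up to a constant, and $S$ is integrable with respect to it.

Our second result identifies the extreme cases (Theorem \ref{thm:sing}).
The dimension is $0$ exactly when some endpoint of $[0,1]$ is neutral for $g$ but not for $f$, and it is $1$ exactly when $\varphi$ is linear fractional.
If $\varphi$ is not linear fractional, then it carries the complement of a set of dimension less than $1$ onto a set of dimension less than $1$.
This is the analogue of a theorem of Bishop and Steger \cite{BS93} on Fuchsian lattices.

Our third result answers the question on closed forms negatively, in the following sense (Theorem \ref{thm:trans} and Corollary \ref{cor:trans}).
The dimension depends analytically on the coefficients of a hyperbolic pair, but it is not differentially algebraic on any open set.
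Hence no finite expression in algebraic functions, exponentials, logarithms and polylogarithms represents it there.
This remains true when one of the two systems is the $N$-adic one, except when $N = 2$ and the source is dyadic, which is a case evaluated in \cite{O26}.

For the first two results, we group the digits into blocks, as in the jump transformations of Schweiger \cite{S95} and the theory of parabolic iterated function systems \cite{MU03}; see \cite{JMS16} for a use of this device for conjugacies.
That the dimension of an invariant probability measure is its entropy divided by its Lyapunov exponent is well known, for finitely many branches \cite{HR92} and, under a finite entropy condition, for countably many \cite{MU03}.
The Markov chain and the functions $S$ and $\Lambda$ are taken from \cite{O26}.
What we add is the stationary Radon measure and its uniqueness, the integrability criterion, and the dichotomy.
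For the third result, we expand the dimension around an affine system.
The Taylor coefficients involve rational functions of the slopes, and an $\ell$-adic argument shows that these have poles of arbitrarily large degree over $\mathbb{Q}$.
By an argument of Hurwitz \cite{H89}, this rules out an algebraic differential equation.

\subsection{Framework and main results}

Let $\mathcal{I}_N \coloneqq \{0, \dots, N-1\}$, and put
\[ \psi_t (x) \coloneqq \frac{tx}{1 - x + tx}, \ \ \ t > 0, \ \ x \in [0,1]. \]
These are all the increasing linear fractional bijections of $[0,1]$, and $\psi_t \circ \psi_s = \psi_{ts}$.
Our parameter $t$ is $1+y$ in the notation of \cite{O26}.
A \textit{M\"obius system} is a family $h = \{h_i\}_{i \in \mathcal{I}_N}$ of the form
\[ h_i = b_i + (b_{i+1} - b_i) \, \psi_{c_i}, \ \ \ 0 = b_0 < b_1 < \cdots < b_N = 1, \ \ c_i > 0. \]
The LF systems of \cite{O26} are the M\"obius systems with $h_i' \le 1$ for all $i$.
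Let
\[ \kappa_0^h \coloneqq h_0' (0) = b_1 c_0, \ \ \ \kappa_1^h \coloneqq h_{N-1}' (1) = (1 - b_{N-1}) / c_{N-1}. \]
We call $h$ \textit{admissible} if both numbers are at most $1$, \textit{hyperbolic} if both are less than $1$, and \textit{parabolic} if it is admissible and not hyperbolic.

For M\"obius systems $f$ and $g$, the equation \eqref{eq:conj} has exactly one continuous solution if and only if $g$ is admissible (Proposition \ref{prop:exist}).
The solution is then the distribution function of a probability measure $\mu_{\varphi}$, and $\dim_H \mu_{\varphi}$ denotes the infimum of the Hausdorff dimensions of Borel sets of full measure.

For a M\"obius system $h$ and $t > 0$, define the weights and the dual maps by
\[ G_i^h (t) \coloneqq \psi_t (b_{i+1}) - \psi_t (b_i), \ \ \ H_i^h (t) \coloneqq c_i \, \frac{1 - b_{i+1} + b_{i+1} t}{1 - b_i + b_i t}. \]
For $(t,w) \in X \coloneqq (0,\infty)^2$, let
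\[ S(t) \coloneqq - \sum_{i} G_i^g (t) \log G_i^g (t), \ \ \ \Lambda (t,w) \coloneqq - \sum_{i} G_i^g (t) \log G_i^f (w), \]
\[ P u (t,w) \coloneqq \sum_{i} G_i^g (t) \, u \bigl( H_i^g (t), H_i^f (w) \bigr). \]
A Borel measure $\nu$ on $X$ is \textit{stationary} if $\int Pu \, d\nu = \int u \, d\nu$ for all Borel functions $u \ge 0$, and it is \textit{Radon} if it is finite on compact subsets of $X$.

\begin{Thm}\label{thm:dim}
Let $f$ be any M\"obius system and let $g$ be an admissible one. Then,\\
(1) There is a nonzero stationary Radon measure $\nu$ on $X$, unique up to a constant factor. It is finite if and only if $g$ is hyperbolic.\\
(2) We have $0 < \int S \, d\nu < \infty$ and $0 < \int \Lambda \, d\nu \le \infty$, and, for $\mu_{\varphi}$-a.e.\ $x$,
\[ \dim_H \mu_{\varphi} = \lim_{\delta \to 0} \frac{\log \mu_{\varphi} ([x - \delta, x + \delta])}{\log \delta} = \frac{\int_X S(t) \, \nu (dt \, dw)}{\int_X \Lambda (t,w) \, \nu (dt \, dw)}. \]
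\end{Thm}

\begin{Thm}\label{thm:sing}
Let $f$ and $g$ be as in Theorem \ref{thm:dim}. Then,\\
(1) $\dim_H \mu_{\varphi} = 0$ if and only if $\kappa_e^g = 1 \ne \kappa_e^f$ for some $e \in \{0,1\}$.\\
(2) Either $\varphi = \psi_s$ for some $s > 0$, or there is a Borel set $E \subset [0,1]$ such that
\[ \mu_{\varphi} (E) = 1, \ \ \ \dim_H E < 1, \ \ \ \dim_H \varphi ([0,1] \setminus E) < 1. \]
In particular, $\dim_H \mu_{\varphi} = 1$ if and only if $\varphi$ is linear fractional.
\end{Thm}

The first alternative in (2) is a finite condition on the coefficients.
It holds if and only if $g_i \circ \psi_s = \psi_s \circ f_i$ for all $i$, where $s$ is determined by $\psi_s (f_0 (1)) = g_0 (1)$.

We turn to closed forms.
An analytic function on a connected open subset of $\mathbb{R}^d$ is \textit{differentially algebraic} if it and its partial derivatives of all orders generate a field of finite transcendence degree over $\mathbb{C}$.
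For $d = 1$, this means that it satisfies a nontrivial algebraic differential equation.
This class is closed under the field operations and composition.
It contains the algebraic and elementary functions, the polylogarithms, and the hypergeometric and elliptic functions with fixed parameters.

By the coordinates $(b_1, \dots, b_{N-1}, c_0, \dots, c_{N-1})$, the hyperbolic M\"obius systems form a connected open set $\mathcal{H}_N \subset \mathbb{R}^{2N-1}$.
Write $\mathcal{D} (f,g) \coloneqq \dim_H \mu_{\varphi}$.
Let $h^*$ be the $N$-adic system $h_i^* (x) = (x+i)/N$.
For a probability vector $r = (r_0, \dots, r_{N-1})$ with positive entries, let $h^{r,\epsilon}$ be the system with
\[ b_i = r_0 + \cdots + r_{i-1}, \ \ \ c_1 = 1 + \epsilon, \ \ \ c_i = 1 \ \ (i \ne 1). \]
For small $|\epsilon|$, it consists of strict contractions.

\begin{Thm}\label{thm:trans}
The function $\mathcal{D}$ is real analytic on $\mathcal{H}_N \times \mathcal{H}_N$. Furthermore,\\
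(1) If $N \ge 2$ and $r_1, \dots, r_{N-1}$ are algebraically independent over $\mathbb{Q}$, then $\epsilon \mapsto \mathcal{D} (h^{r,\epsilon}, h^*)$ is not differentially algebraic near $0$.\\
(2) If $N \ge 3$ and $r_1, \dots, r_{N-1}, \log r_0, \dots, \log r_{N-1}$ are algebraically independent over $\mathbb{Q}$, then $\epsilon \mapsto \mathcal{D} (h^*, h^{r,\epsilon})$ is not differentially algebraic near $0$.\\
Both independence conditions hold for almost every $r$.
\end{Thm}

\begin{Cor}\label{cor:trans}
The following functions are not differentially algebraic on any nonempty connected open subset of their domains: $\mathcal{D}$ on $\mathcal{H}_N \times \mathcal{H}_N$ and $\mathcal{D} (\cdot, h^*)$ on $\mathcal{H}_N$ for $N \ge 2$, and $\mathcal{D} (h^*, \cdot)$ on $\mathcal{H}_N$ for $N \ge 3$.
\end{Cor}

The last restriction on $N$ is necessary (Remark \ref{rem:two}).

Section \ref{sec:pre} collects estimates for M\"obius systems.
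Sections \ref{sec:dim}, \ref{sec:sing} and \ref{sec:trans} contain the proofs of the three theorems, and Section \ref{sec:rem} contains an example and remarks.

\section{Preliminaries}\label{sec:pre}

\subsection{Dual maps of words}

Let $h$ be a M\"obius system; we drop the superscript $h$ when only one system is involved.
For a word $\sigma = \sigma_1 \cdots \sigma_n$ over $\mathcal{I}_N$, let $|\sigma| \coloneqq n$, $h_{\sigma} \coloneqq h_{\sigma_1} \circ \cdots \circ h_{\sigma_n}$ and $I_{\sigma} \coloneqq h_{\sigma} ([0,1])$.
The length of an interval $I$ is written $|I|$.
Define $G_{\sigma} (t), H_{\sigma} (t) > 0$ by
\begin{equation}\label{eq:dual}
\psi_t \circ h_{\sigma} = \psi_t (h_{\sigma} (0)) + G_{\sigma} (t) \, \psi_{H_{\sigma} (t)}.
\end{equation}
The identities in the next lemma are those of \cite[Lemma 2.3]{O26}, written for words.
By (2), the notation agrees with Section \ref{sec:intro} when $|\sigma| = 1$.

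\begin{Lem}\label{lem:id}
Let $\sigma$ and $\sigma'$ be words, and let $I_{\sigma} = [a,b]$. Then,\\
(1) $G_{\sigma \sigma'} (t) = G_{\sigma} (t) \, G_{\sigma'} (H_{\sigma} (t))$ and $H_{\sigma \sigma'} = H_{\sigma'} \circ H_{\sigma}$.\\
(2) We have
\[ H_{\sigma} (t) = H_{\sigma} (1) \, \frac{1 - b + bt}{1 - a + at}, \ \ \ \frac{d \log H_{\sigma} (t)}{d \log t} = \psi_t (b) - \psi_t (a) = G_{\sigma} (t). \]
(3) $\log \psi_t' (x)$, $\log G_{\sigma} (t)$ and $\log H_{\sigma} (t)$ are $1$-Lipschitz functions of $\log t$. Moreover, $\psi_1' = 1$ and $G_{\sigma} (1) = |I_{\sigma}|$.
\end{Lem}

\begin{proof}
(1) Compose \eqref{eq:dual} with $h_{\sigma'}$.

(2) The value of \eqref{eq:dual} at $1$ gives $G_{\sigma}$.
We have $\psi_t' (x) = t/(1 - x + tx)^2$, and so $\psi_s' (0) / \psi_s' (1) = s^2$.
Hence the ratio of the derivatives of \eqref{eq:dual} at $0$ and $1$ gives the formula for $H_{\sigma}$, which we then differentiate.

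(3) The derivative of $\log \psi_t' (x)$ with respect to $\log t$ is $1 - 2 \psi_t (x) \in [-1,1]$.
Since $G_{\sigma} (t) = \int_a^b \psi_t' (x) \, dx \le 1$, the other assertions follow.
\end{proof}

\subsection{Blocks}

A \textit{block} is a word $i^n j$ with $n \ge 1$ and $j \ne i$.
Let $\mathcal{B}$ be the set of blocks, and let $\mathcal{B}^k$ be the set of concatenations of $k$ blocks.
Every sequence $\omega \in \Sigma \coloneqq \mathcal{I}_N^{\mathbb{N}}$ which is not eventually constant is an infinite concatenation of blocks in exactly one way.
We write $\omega | n$ for its first $n$ letters.

\begin{Lem}\label{lem:block}
There are $C \ge 1$ and $\gamma < 1$ such that, for $k \ge 0$, $\sigma \in \mathcal{B}^k$ and $\beta \in \mathcal{B}$,\\
(1) $H_{\beta} ((0,\infty)) \subset [C^{-1}, C]$.\\
(2) $C^{-1} |I_{\sigma}| \le h_{\sigma}' \le C |I_{\sigma}|$ on $[0,1]$.\\
(3) $I_{\sigma} \setminus I_{\sigma \beta}$ has two components, each of length at least $C^{-4} |I_{\sigma \beta}|$.\\
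(4) $|I_{\sigma}| \le \gamma^k$.
\end{Lem}

\begin{proof}
(1) If $i \ne j$, then $I_{ij} \subset (0,1)$, and so $H_{ij}$ is bounded away from $0$ and $\infty$ by Lemma \ref{lem:id} (2).
Every block ends with such a pair, and Lemma \ref{lem:id} (1) applies.

(2) By \eqref{eq:dual} for $t = 1$, $h_{\sigma}' = |I_{\sigma}| \, \psi_{H_{\sigma} (1)}'$.
Now use (1) and Lemma \ref{lem:id} (3).

(3) Let $I_{\beta} = [a,b]$.
By (1) and Lemma \ref{lem:id} (2) for $t \to 0$ and $t \to \infty$, we have $0 < a < b < 1$ and $\frac{b}{a} \cdot \frac{1-a}{1-b} \le C^2$.
Both factors exceed $1$, and hence $b - a \le C^2 \min\{a, 1-b\}$.
Apply $h_{\sigma}$ and use (2).

(4) By (3), we can take $\gamma = (1 + 2 C^{-4})^{-1}$.
\end{proof}

The letter $0$ is called \textit{neutral} for $h$ if $\kappa_0 = 1$, and the letter $N-1$ is called neutral if $\kappa_1 = 1$.
No other letter is neutral.
The symbol $\asymp$ means that the ratio is bounded above and below by positive constants independent of $n$.

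\begin{Lem}\label{lem:run}
Let $i \ne j$ be letters. Then,\\
(1) If $i$ is neutral, then $|I_{i^n j}| \asymp n^{-2}$, $|I_{i^n}| \asymp n^{-1}$, and $|\log H_{i^n}| \to \infty$ uniformly on $(0,\infty)$.\\
(2) If $i$ is not neutral, then $- \log |I_{i^n j}| \asymp n$. If $h$ is also admissible, then $|I_{i^n}|$ decays exponentially.
\end{Lem}

\begin{proof}
If $0 < i < N-1$, then $H_i$ is bounded away from $0$ and $\infty$.
Hence the numbers $G_l (H_{i^n} (1))$, $l \in \mathcal{I}_N$, $n \ge 0$, lie in a compact subset of $(0,1)$, and (2) follows from Lemma \ref{lem:id} (1).

Let $i = 0$.
By induction,
\[ h_{0^n} (x) = \frac{\kappa_0^n x}{1 + s_n x}, \ \ \ h_{0^n}' (x) = \frac{\kappa_0^n}{(1 + s_n x)^2}, \ \ \ s_n \coloneqq (c_0 - 1) \sum_{l=0}^{n-1} \kappa_0^l. \]
Note that $c_0 > \kappa_0$ and $I_j \subset [b_1, 1]$.
If $\kappa_0 < 1$, then $s_n$ lies between $0$ and $(c_0 - 1)/(1 - \kappa_0) > -1$, and so $h_{0^n}' \asymp \kappa_0^n$ on $[0,1]$.
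If $\kappa_0 > 1$, then $s_n \asymp \kappa_0^n$, and so $h_{0^n}' \asymp \kappa_0^{-n}$ on $I_j$.
If $\kappa_0 = 1$, then $s_n = n (c_0 - 1)$ and $H_0 (t) = t + c_0 - 1$, which give (1).

The case $i = N-1$ follows by the reflection $x \mapsto 1-x$, which replaces $t$ by $1/t$.
\end{proof}

\subsection{The conjugate equation}

\begin{Prop}\label{prop:exist}
Let $f$ and $g$ be M\"obius systems.
The equation \eqref{eq:conj} has exactly one continuous solution $\varphi : [0,1] \to [0,1]$ if and only if $g$ is admissible.
In this case, $\max_{|\sigma| = n} |I_{\sigma}^g| \to 0$ as $n \to \infty$, $\varphi$ is nondecreasing, and $\varphi (I_{\sigma}^f) = I_{\sigma}^g$ for every word $\sigma$.
\end{Prop}

\begin{proof}
A solution satisfies $g_0 (\varphi (1)) = g_1 (\varphi (0))$, which forces $\varphi (0) = 0$ and $\varphi (1) = 1$.

Let $g$ be admissible.
By Lemmas \ref{lem:block} (4) and \ref{lem:run}, $|I_{\omega | n}^g|$ decreases to $0$ for every $\omega \in \Sigma$, and the convergence is uniform by Dini's theorem.
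For a continuous map $\phi : [0,1] \to [0,1]$ fixing $0$ and $1$, define another such map by $\mathcal{T} \phi \coloneqq g_i \circ \phi \circ f_i^{-1}$ on $I_i^f$.
Then $\mathcal{T}^n \phi (I_{\sigma}^f) = I_{\sigma}^g$ for $|\sigma| \le n$.
Hence $\mathcal{T}^n \phi$ converges uniformly to a limit independent of $\phi$, which is the unique solution.
Taking the identity as $\phi$, we see that it is nondecreasing.

Suppose that $\kappa_0^g > 1$; the case $\kappa_1^g > 1$ is symmetric.
Then $g_0$ has a fixed point $z \in (0,1)$, and it restricts to a homeomorphism of $O \coloneqq (0,z)$ other than the identity.
The intervals $g_{\sigma} (O)$ and $g_{\sigma'} (O)$ coincide if one word is obtained from the other by appending zeros, and they are disjoint otherwise.
Let $\chi \coloneqq g_{\sigma} \circ g_0 \circ g_{\sigma}^{-1}$ on each $g_{\sigma} (O)$, and let $\chi$ be the identity elsewhere.
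This is an increasing homeomorphism of $[0,1]$ which commutes with every $g_i$.
If $\varphi$ is a continuous solution, then it is surjective, and so $\chi \circ \varphi$ is a different one.
\end{proof}

\section{Proof of Theorem \ref{thm:dim}}\label{sec:dim}

\textit{In this section and the next, $f$ is a M\"obius system and $g$ is an admissible one.}

Observed at the ends of blocks, the Markov chain stays in a compact set.
We prove a law of large numbers for this induced chain, spread its stationary distribution along the blocks to obtain $\nu$, and then compute the local dimension.

Take $C$ and $\gamma$ so that Lemma \ref{lem:block} holds for both systems, and let $K \coloneqq [C^{-1}, C]^2$.
For $\zeta = (t,w) \in X$, write $H_{\sigma} \zeta \coloneqq (H_{\sigma}^g (t), H_{\sigma}^f (w))$.
We use the metric $d(\zeta, \zeta') \coloneqq |\log (t/t')| + |\log (w/w')|$.
Every $H_{\sigma}$ is $1$-Lipschitz.
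By Lemma \ref{lem:id} (2), (3) and Lemma \ref{lem:block} (4), for fixed $\zeta$ and $\zeta'$,
\begin{equation}\label{eq:contract}
\sup_{\sigma \in \mathcal{B}^k} d(H_{\sigma} \zeta, H_{\sigma} \zeta') = O(\gamma^k).
\end{equation}

Let $\mathbb{P}_t$ be the probability measure on $\Sigma$ which gives the cylinder $[\sigma]$ the mass $G_{\sigma}^g (t)$.
By Lemma \ref{lem:id} (1), given $[\sigma]$, the remaining letters have the law $\mathbb{P}_{H_{\sigma}^g (t)}$.
By Lemma \ref{lem:id} (3), the density of $\mathbb{P}_t$ with respect to $\mathbb{P}_1$ lies between $t$ and $1/t$.
Thus ``almost every $\omega$'' has the same meaning for all $t$.
By Proposition \ref{prop:exist}, these measures have no atoms, and so almost every $\omega$ is a concatenation $B_1 B_2 \cdots$ of blocks.

\subsection{A law of large numbers for blocks}

Let
\[ Q u (\zeta) \coloneqq \sum_{\beta \in \mathcal{B}} G_{\beta}^g (t) \, u(H_{\beta} \zeta), \ \ \ \zeta \in K. \]
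The weights have sum $1$ and are at most $C |I_{\beta}^g|$, and $H_{\beta} \zeta \in K$.
Hence $Q$ is a Markov operator preserving the continuous functions on $K$.
By the Krylov--Bogolyubov argument, it has a stationary probability measure $\pi$ on $K$, which we fix.

\begin{Prop}\label{prop:LLN}
Let $\Phi : X \times \mathcal{B} \to [0,\infty)$, and assume that $\Phi (\cdot, \beta)$ is Lipschitz with constant $O(|\beta|)$.
Then, for almost every $\omega$ and every $\zeta \in X$,
\[ \lim_{k \to \infty} \frac{1}{k} \sum_{j=0}^{k-1} \Phi (H_{B_1 \cdots B_j} \zeta, B_{j+1}) = \overline{\Phi} \coloneqq \int_K \sum_{\beta \in \mathcal{B}} G_{\beta}^g (t') \, \Phi (\zeta', \beta) \, \pi (d\zeta') \in [0,\infty]. \]
\end{Prop}

\begin{proof}
Let $\theta$ be the map which deletes the first block.
The probability measure $\pi (d\zeta) \, \mathbb{P}_t (d\omega)$ is invariant under $(\zeta, \omega) \mapsto (H_{B_1} \zeta, \theta \omega)$.
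By the Birkhoff ergodic theorem for nonnegative functions, the averages converge almost everywhere to an invariant function $\Phi^*$ with values in $[0,\infty]$ and with integral $\overline{\Phi}$.

By the invariance and Lemma \ref{lem:run}, the event $|B_j| > j^2$ has probability $O(j^{-2})$.
Hence $\sum_j |B_{j+1}| \gamma^j < \infty$ for almost every $\omega$.
For such $\omega$, by \eqref{eq:contract}, the sums for two initial points differ by an amount bounded in $k$.
Thus, for almost every $\omega$, the limit exists for every $\zeta$, and it is a $\theta$-invariant function of $\omega$ alone.

If $A \subset \Sigma$ is $\theta$-invariant and $\sigma \in \mathcal{B}^k$, then
\[ \mathbb{P}_1 (A \mid [\sigma]) = \mathbb{P}_{H_{\sigma}^g (1)} (A) \ge C^{-1} \mathbb{P}_1 (A). \]
By martingale convergence, $1_A \ge C^{-1} \mathbb{P}_1 (A)$ almost everywhere, and so $\mathbb{P}_1 (A) \in \{0,1\}$.
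Therefore $\Phi^*$ is constant.
\end{proof}

\subsection{A stationary measure}

Let $\mathcal{C}$ be the set of proper prefixes of blocks.
It consists of the empty word $\varnothing$ and the words $i^n$, $n \ge 1$.
Define $\nu$ by
\begin{equation}\label{eq:nu}
\int u \, d\nu \coloneqq \int_K \sum_{\sigma \in \mathcal{C}} G_{\sigma}^g (t) \, u(H_{\sigma} \zeta) \, \pi (d\zeta), \ \ \ u \ge 0.
\end{equation}
Since almost every sequence begins with a block,
\begin{equation}\label{eq:prefix}
G_{\sigma}^g (t) = \sum_{\beta \in \mathcal{B} : \, \beta \text{ begins with } \sigma} G_{\beta}^g (t), \ \ \ \sigma \in \mathcal{C} \cup \mathcal{B}.
\end{equation}

For the uniqueness, we use Hopf's ratio ergodic theorem in the following form \cite[Sections 1.1 and 2.2]{A97}.
Let a transformation preserve a $\sigma$-finite measure, and denote its Birkhoff sums by $\mathsf{S}_n$.
If $u$ and $v_0 > 0$ are integrable and $\mathsf{S}_n v_0 \to \infty$ a.e., then $\mathsf{S}_n u / \mathsf{S}_n v_0$ converges a.e.\ to a function $\rho$ with $\int \rho \, v_0 = \int u$.

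\begin{proof}[Proof of Theorem \ref{thm:dim} (1)]
The words $\sigma i$ with $\sigma \in \mathcal{C}$ and $i \in \mathcal{I}_N$ run once through the disjoint union of $\mathcal{C} \setminus \{\varnothing\}$ and $\mathcal{B}$.
Hence
\[ \int Pu \, d\nu = \int_K \sum_{\sigma \in \mathcal{C} \setminus \{\varnothing\}} G_{\sigma}^g (t) \, u(H_{\sigma} \zeta) \, \pi (d\zeta) + \int_K Qu \, d\pi = \int u \, d\nu. \]
The term $\sigma = i^n$ in \eqref{eq:nu} has mass comparable to $|I_{i^n}^g|$, and it is carried by $H_{i^n} (K)$.
By Lemma \ref{lem:run}, these masses are summable if and only if $i$ is not neutral for $g$.
If $i$ is neutral, then a compact set meets only finitely many of the sets $H_{i^n} (K)$.
Thus $\nu$ is Radon, and it is finite exactly when $g$ is hyperbolic.

Let $\nu'$ be a stationary Radon measure.
The $\sigma$-finite measure $\nu' (d\zeta) \, \mathbb{P}_t (d\omega)$ is invariant under $(\zeta, \omega) \mapsto (H_{\omega_1} \zeta, \omega_2 \omega_3 \cdots)$.
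For a function $u$ of $\zeta$, the Birkhoff sums are $\mathsf{S}_n u = \sum_{j < n} u(H_{\omega | j} \zeta)$.
Let $u \ge 0$ be Lipschitz with compact support, and put $\Phi (\zeta, \beta) \coloneqq \sum_{j < |\beta|} u(H_{\beta | j} \zeta)$.
By \eqref{eq:prefix}, $\overline{\Phi} = \int u \, d\nu$.
Proposition \ref{prop:LLN} gives
\[ \frac{1}{k} \, \mathsf{S}_{|B_1 \cdots B_k|} u \to c \coloneqq \int u \, d\nu \]
for almost every $\omega$ and every $\zeta$.
Fix a function $v$ of the same kind with $\int v \, d\nu = 1$.
Since the sums are monotone in $n$, we have $\mathsf{S}_n v \to \infty$ and $\mathsf{S}_n u / \mathsf{S}_n v \to c$.
Choose a strictly positive $\nu'$-integrable function $v_0 \ge v$.
Then $\mathsf{S}_n (u - cv) / \mathsf{S}_n v_0 \to 0$, and Hopf's theorem gives $\int u \, d\nu' = c \int v \, d\nu'$.
Hence $\nu' = (\int v \, d\nu') \, \nu$.
\end{proof}

\subsection{The local dimension}

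Let $\lambda_g \coloneqq \int S \, d\nu$ and $\lambda_f \coloneqq \int \Lambda \, d\nu$.
Both are positive, since $S$ and $\Lambda$ are.

\begin{Prop}\label{prop:limits}
Let $h \in \{f,g\}$. Then,\\
(1) $- k^{-1} \log |I_{B_1 \cdots B_k}^h| \to \lambda_h$ for almost every $\omega$.\\
(2) $\lambda_h = \infty$ if and only if some letter is neutral for $g$ but not for $h$. In particular, $\lambda_g < \infty$.
\end{Prop}

\begin{proof}
We treat $h = f$.
For $h = g$, replace $w$ by $t$ and $\Lambda$ by $S$.

(1) Let $\Phi (\zeta, \beta) \coloneqq - \log G_{\beta}^f (w)$, which is $1$-Lipschitz in $\zeta$.
By Lemma \ref{lem:id} (1), it is the sum of the nonnegative numbers $- \log G_i^f (H_{\sigma}^f (w))$ over the nonempty prefixes $\sigma i$ of $\beta$.
By \eqref{eq:prefix},
\[ \sum_{\beta \in \mathcal{B}} G_{\beta}^g (t) \, \Phi (\zeta, \beta) = - \sum_{\sigma \in \mathcal{C}} \sum_{i} G_{\sigma i}^g (t) \log G_i^f (H_{\sigma}^f (w)) = \sum_{\sigma \in \mathcal{C}} G_{\sigma}^g (t) \, \Lambda (H_{\sigma} \zeta). \]
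Hence $\overline{\Phi} = \lambda_f$.
For $\zeta = (1,1)$, the sum in Proposition \ref{prop:LLN} equals $- \log |I_{B_1 \cdots B_k}^f|$.

(2) By Lemma \ref{lem:id} (3), $\overline{\Phi}$ is finite if and only if
\[ \sum_{i \ne j} \sum_{n \ge 1} |I_{i^n j}^g| \log \frac{1}{|I_{i^n j}^f|} < \infty. \]
We apply Lemma \ref{lem:run}.
If $i$ is not neutral for $g$, then the terms decay exponentially.
If $i$ is neutral for both systems, then they are $O(n^{-2} \log (n+1))$.
If $i$ is neutral for $g$ only, then they are comparable to $n^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim} (2)]
Apart from countably many points, each $x$ has a unique sequence $\omega$ with $x \in I_{\omega | n}^f$ for all $n$.
Since $\mu_{\varphi}$ has no atoms and $\mu_{\varphi} (I_{\sigma}^f) = |I_{\sigma}^g|$, this sequence has the law $\mathbb{P}_1$ under $\mu_{\varphi}$.
Let $J_k \coloneqq I_{B_1 \cdots B_k}^f$.
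By Proposition \ref{prop:limits}, for $\mu_{\varphi}$-a.e.\ $x$,
\[ - k^{-1} \log \mu_{\varphi} (J_k) \to \lambda_g \in (0,\infty), \ \ \ - k^{-1} \log |J_k| \to \lambda_f \in (0,\infty]. \]
For small $\delta > 0$, choose $k$ with $|J_{k+1}| \le \delta < |J_k|$.
Then $J_{k+1} \subset [x - \delta, x + \delta]$.
By Lemma \ref{lem:block} (3), $[x - C^{-4} \delta, x + C^{-4} \delta] \subset J_{k-1}$.
Therefore,
\[ \frac{\log \mu_{\varphi} ([x - \delta, x + \delta])}{\log \delta} \le \frac{\log \mu_{\varphi} (J_{k+1})}{\log |J_k|}, \]
\[ \frac{\log \mu_{\varphi} ([x - C^{-4} \delta, x + C^{-4} \delta])}{\log \delta} \ge \frac{\log \mu_{\varphi} (J_{k-1})}{\log |J_{k+1}|}. \]
Both right hand sides tend to $\lambda_g / \lambda_f$, which is thus the local dimension at $x$.
A measure whose local dimension is almost everywhere equal to a constant has this constant as its Hausdorff dimension \cite[Section 10.1]{F97}.
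\end{proof}

\section{Proof of Theorem \ref{thm:sing}}\label{sec:sing}

Assertion (1) follows from Theorem \ref{thm:dim} (2) and Proposition \ref{prop:limits} (2).
For (2), we consider
\[ Z_k (s) \coloneqq \sum_{\sigma \in \mathcal{B}^k} \bigl( |I_{\sigma}^f| \, |I_{\sigma}^g| \bigr)^{s/2}. \]
These sums play the role of the Dirichlet series in \cite{BS93}.
For $s = 1$, they are Hellinger affinities, as in Kakutani's dichotomy \cite{K48}.

\begin{Lem}\label{lem:Z}
If $\varphi$ is not linear fractional, then $\sum_k Z_k (s) < \infty$ for some $s \in (0,1)$.
\end{Lem}

\begin{proof}
For $\zeta \in K$, let $A_k (\zeta) \coloneqq \sum_{\sigma \in \mathcal{B}^k} (G_{\sigma}^g (t) \, G_{\sigma}^f (w))^{1/2}$.
The terms are at most $C (|I_{\sigma}^f| + |I_{\sigma}^g|)$, and so $A_k$ is continuous.
By the Cauchy--Schwarz inequality and Lemma \ref{lem:id} (1),
\[ A_k \le 1, \ \ \ A_{k+l} \le A_k \max_K A_l. \]

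Suppose that $\max_K A_k = 1$ for every $k$.
The compact sets $\{A_k = 1\}$ decrease, and so they have a common point $(t,w)$.
At this point,
\[ \sum_{\sigma \in \mathcal{B}^k} \bigl( G_{\sigma}^g (t)^{1/2} - G_{\sigma}^f (w)^{1/2} \bigr)^2 \le 2 - 2 A_k = 0. \]
Let $\sigma'$ be any word of length $k$.
Summing over the words $\sigma \in \mathcal{B}^k$ which begin with $\sigma'$, we obtain $G_{\sigma'}^g (t) \le G_{\sigma'}^f (w)$.
Both sides have sum $1$ over $\sigma'$, and so they are equal.
Hence the nondecreasing functions $\psi_t \circ \varphi$ and $\psi_w$ agree at the endpoints of all the intervals $I_{\sigma'}^f$.
Their common increments $G_{\sigma'}^g (t)$ tend to $0$ uniformly as $k \to \infty$.
Thus $\varphi = \psi_{w/t}$, contrary to the assumption.

Therefore $\max_K A_k < 1$ for some $k$, and $Z_k (1) = A_k (1,1)$ decays exponentially.
By Lemma \ref{lem:run}, $|I_{\beta}^h| = O(|\beta|^{-2})$ for both systems, and so $Z_1 (3/4) < \infty$.
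By Lemma \ref{lem:block} (2), $Z_k (3/4) \le (C Z_1 (3/4))^k$.
H\"older's inequality gives
\[ Z_k (1 - \eta/4) \le Z_k (1)^{1 - \eta} Z_k (3/4)^{\eta}, \]
which decays exponentially if $\eta > 0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing} (2)]
Assume that $\varphi$ is not linear fractional, and take $s$ from Lemma \ref{lem:Z}.
Divide the words $\sigma \in \bigcup_k \mathcal{B}^k$ into two classes, the first of which consists of those with $|I_{\sigma}^f| \le |I_{\sigma}^g|$.
Let $E$ be the set of points lying in $I_{\sigma}^f$ for infinitely many $\sigma$ of the first class.
Let $E'$ be the set of points lying in $I_{\sigma}^g$ for infinitely many $\sigma$ of the second class.
The sum of $|I_{\sigma}^f|^s$ over the first class and the sum of $|I_{\sigma}^g|^s$ over the second are both at most $\sum_k Z_k (s)$.
Hence $\dim_H E \le s$ and $\dim_H E' \le s$.

Let $x \notin E$, and choose $\omega$ with $x \in I_{\omega | n}^f$ for all $n$.
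Then $\varphi (x)$ is the only point of $\bigcap_n I_{\omega | n}^g$.
Unless $\omega$ is eventually constant, it has infinitely many prefixes of the second class, and so $\varphi (x) \in E'$.
Thus $\varphi ([0,1] \setminus E)$ is contained in the union of $E'$ and a countable set.
This union is Lebesgue null, and $\varphi$ maps $\mu_{\varphi}$ to the Lebesgue measure.
Hence $\mu_{\varphi} (E) = 1$.
\end{proof}

\section{Proof of Theorem \ref{thm:trans}}\label{sec:trans}

\textit{In this section, both systems are hyperbolic, and $\nu$ has total mass $1$.}

\subsection{Analyticity}

The following is a standard application of perturbation theory; compare \cite{R79, JM19}.

\begin{Lem}\label{lem:analytic}
$\mathcal{D}$ is real analytic on $\mathcal{H}_N \times \mathcal{H}_N$.
\end{Lem}

\begin{proof}
Fix a hyperbolic pair.
Every dual map has a fixed point in $(0,\infty)$.
Indeed, $H_0 (t) = \kappa_0 t + c_0 (1 - b_1)$, $1/H_{N-1} (t) = \kappa_1 / t + b_{N-1} / c_{N-1}$, and the other maps are bounded away from $0$ and $\infty$.
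We use the coordinates $\log t$ and $\log w$, in which the dual maps have derivatives in $(0,1)$.
Let $Y$ be a nondegenerate compact interval containing all the fixed points, so that each dual map sends $Y$ into itself.
Let $\Omega$ be the $\eta$-neighborhood of $Y$ in $\mathbb{C}$.
For small $\eta$, the dual maps are uniform contractions on $\Omega$, and so they send $\Omega$ into a compact subset of $\Omega$.
This persists for nearby complex coefficients.
Hence $P$ is a compact operator on the bounded holomorphic functions on $\Omega^2$, and $P$, $S$ and $\Lambda$ depend holomorphically on the coefficients.

For the fixed pair, let $Pu = u$.
The set where $\operatorname{Re} u$ attains its maximum on $Y^2$ is closed and invariant under $(H_0^g, H_0^f)$, and so it contains the fixed point of this contraction.
The same holds for the minimum and for $\operatorname{Im} u$.
Thus $u$ is constant.
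The equation $Pu - u = 1$ has no solution, as is seen at a maximum of $\operatorname{Re} u$ on $Y^2$.
Hence $1$ is an algebraically simple isolated eigenvalue.

The corresponding spectral projection $\Pi$ has rank one and is holomorphic in the coefficients.
Its range consists of the constants, since $P1 = 1$.
For nearby real coefficients, a compact invariant subset of $(\Omega \cap \mathbb{R})^2$ carries a stationary probability measure, which is $\nu$ by uniqueness.
Therefore $\Pi u = \int u \, d\nu$, and the assertion follows from Theorem \ref{thm:dim}.
\end{proof}

\subsection{Expansion around an affine system}

We refer to $(f,g) = (h^{r,\epsilon}, h^*)$ as Case 1, and to $(f,g) = (h^*, h^{r,\epsilon})$ as Case 2.
In the variable $y = t - 1$, the weights and the dual maps of $h^{r,\epsilon}$ are
\[ \widetilde{G}_i (y) = \frac{r_i (1+y)}{(1 + b_i y)(1 + b_{i+1} y)}, \ \ \ \widetilde{H}_i (y) = \frac{r_i y + \delta_{i1} \, \epsilon \, (1 + b_{i+1} y)}{1 + b_i y}. \]
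The dual maps of $h^*$ fix $t = 1$, where its weights equal $1/N$.
Thus one coordinate of the chain can be held at $1$, and the transition operator becomes
\[ P u (y) = \sum_i W_i (y) \, u (\widetilde{H}_i (y)), \ \ \ W_i \coloneqq \begin{cases} 1/N & \text{in Case 1}, \\ \widetilde{G}_i & \text{in Case 2}. \end{cases} \]
For small $\epsilon$, the interval $|y| \le 2 |\epsilon| / (1 - \max_i r_i)$ is invariant under all $\widetilde{H}_i$.
It carries a stationary probability measure $\nu_{\epsilon}$, which corresponds to $\nu$ by uniqueness.

In Case 2, Theorem \ref{thm:dim} reads
\begin{equation}\label{eq:case2}
\mathcal{D} \log N = \int u_2 \, d\nu_{\epsilon}, \ \ \ u_2 \coloneqq - \sum_i \widetilde{G}_i \log \widetilde{G}_i.
\end{equation}
In Case 1, we use the identity $\widetilde{G}_i (y) = \frac{r_i c_i}{(1 + b_i y)^2} \cdot \frac{1+y}{1 + \widetilde{H}_i (y)}$ and the stationarity for the function $\log (1+y)$.
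They give
\begin{equation}\label{eq:case1}
\frac{\log N}{\mathcal{D}} = - \frac{1}{N} \log \bigl( (1 + \epsilon) r_0 \cdots r_{N-1} \bigr) + 2 \int u_1 \, d\nu_{\epsilon}, \ \ \ u_1 (y) \coloneqq \frac{1}{N} \sum_i \log (1 + b_i y).
\end{equation}

We now compute formally.
Put
\[ \Delta_n \coloneqq 1 - \sum_i W_i (0) \, r_i^n, \ \ \ n \ge 1. \]
Denominators of this kind also appear in the expansion of a Lyapunov exponent by Derrida and Hilhorst \cite{DH83}.
Let $A$ be a commutative $\mathbb{Q}$-algebra containing elements $r_i$ with sum $1$ for which all $\Delta_n$ are invertible.
The operator $P$ acts on $A[[y, \epsilon]]$ by substitution in $y$.

\begin{Lem}\label{lem:formal}
(1) For every $u \in A[[y]]$, there are unique series $a[u] = \sum_n a_n \epsilon^n \in A[[\epsilon]]$ and $U \in y A[[y, \epsilon]]$ such that
\begin{equation}\label{eq:Poisson}
u = a[u] + U - PU.
\end{equation}
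Their coefficients of total degree at most $n$ are polynomials over $\mathbb{Q}$ in the $r_i$, the coefficients of $u$, and $\Delta_1^{-1}, \dots, \Delta_n^{-1}$.\\
(2) If $r$ is a positive probability vector and $u$ is real analytic near $0$, then $a[u]$ is the asymptotic expansion of $\int u \, d\nu_{\epsilon}$ at $\epsilon = 0$.
\end{Lem}

\begin{proof}
(1) Let $\overline{P} V (y, \epsilon) \coloneqq \sum_i W_i (0) \, V(r_i y + \delta_{i1} \epsilon, \epsilon)$.
If $V$ is homogeneous of degree $n$, then $PV - \overline{P} V$ has only terms of degree greater than $n$.
Denote by $U_n$ the homogeneous part of $U$ of degree $n$.
The part of degree $n$ of \eqref{eq:Poisson} is
\begin{equation}\label{eq:degree}
a_n \epsilon^n + U_n - \overline{P} U_n = V_n,
\end{equation}
where $V_n$ is the part of degree $n$ of $u + P(U_1 + \cdots + U_{n-1})$.
For $m \ge 1$, $(1 - \overline{P})(y^m \epsilon^{n-m})$ is $\Delta_m y^m \epsilon^{n-m}$ plus terms of lower degree in $y$.
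Hence \eqref{eq:degree} is a triangular system with diagonal entries $1, \Delta_1, \dots, \Delta_n$.

(2) If $a[u]$ and $U$ are truncated after degree $n$, then \eqref{eq:Poisson} holds for actual functions with an error $O((|y| + |\epsilon|)^{n+1})$.
Integrate it with respect to $\nu_{\epsilon}$, on whose support $y = O(\epsilon)$.
\end{proof}

By the uniqueness, $a[u]$ and $U$ are linear in $u$ and compatible with homomorphisms of $A$.

\subsection{A criterion of Hurwitz type}

Let $R$ be a polynomial ring in finitely many variables over $\mathbb{Q}$, and let $\mathbb{K}$ be its field of fractions.
We call a series in $\mathbb{K}[[\epsilon]]$ \textit{tame} if the irreducible factors of the reduced denominators of its coefficients have bounded degrees.
The proof of the next lemma is the argument of Hurwitz \cite{H89}, with $R$ in place of $\mathbb{Z}$.

\begin{Lem}\label{lem:Hurwitz}
Embed $\mathbb{K}$ in $\mathbb{R}$ by assigning algebraically independent values to the variables.
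If $a = \sum_n a_n \epsilon^n \in \mathbb{K}[[\epsilon]]$ is the Taylor series of a differentially algebraic function, then $a$ is tame.
\end{Lem}

\begin{proof}
Let $\vartheta \coloneqq \epsilon \, d/d\epsilon$, and write $F[a] \coloneqq F(a, \vartheta a, \dots, \vartheta^k a)$ for a polynomial $F$.
By the assumption, some monomials in the series $\vartheta^j a$ are linearly dependent over $\mathbb{C}$, and hence over $\mathbb{K}$.
Thus $F[a] = 0$ for some nonzero $F \in R[Y_0, \dots, Y_k]$, which we take of minimal degree.
Then the series $(\partial F / \partial Y_j)[a]$ are not all zero.
Let $m$ be the least of their orders, let $\phi_j$ be their coefficients of $\epsilon^m$, and put $M(n) \coloneqq \sum_j \phi_j n^j$.

Let $n > m$ and $a_{<n} \coloneqq \sum_{l < n} a_l \epsilon^l$.
By Taylor's formula,
\[ F[a_{<n}] = - \sum_j \frac{\partial F}{\partial Y_j} [a] \; \vartheta^j (a - a_{<n}) + O(\epsilon^{2n}). \]
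The coefficient of $\epsilon^{n+m}$ shows that $M(n) \, a_n \in R[a_0, \dots, a_{n-1}]$.
Choose a nonzero $c \in R$ such that all $c \phi_j$ are in $R$.
For large $n$, $c M(n)$ is a nonzero element of $R$ of bounded degree.
The assertion follows by induction on $n$.
\end{proof}

We use tameness through the following observation.
\begin{itemize}
\item[$(*)$] Let a tame series have coefficients in $R[\Delta_1^{-1}, \Delta_2^{-1}, \dots]$.
Replace each variable of $R$ by a rational polynomial of degree at most $1$ in a single variable, in such a way that no $\Delta_n$ becomes $0$.
Then the finite poles of the resulting coefficients have bounded degrees over $\mathbb{Q}$.
\end{itemize}
Indeed, each irreducible factor of a denominator divides some $\Delta_n$, and so it becomes a nonzero polynomial of bounded degree.

In the next two subsections, $p$ and $q$ are variables with $p + q = 1$, $\ell$ is an odd prime, and $v$ is the valuation on $\overline{\mathbb{Q}}_{\ell}$ normalized by $v(\ell) = \ell - 1$.
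An algebraic number $\alpha$ with $v(\alpha) = \pm 1$ has degree at least $\ell - 1$ over $\mathbb{Q}$, because the ramification index of $\mathbb{Q}_{\ell} (\alpha)$ is at least $\ell - 1$.

\subsection{Case 1}

Let $D_n \coloneqq N - p^n - q^n$.
For an integer $k$, define $m_n^{(k)} \in \mathbb{Q}(p)$ by $m_0^{(k)} \coloneqq 1$ and
\begin{equation}\label{eq:moment}
D_n \, m_n^{(k)} = k + \sum_{j=0}^{n-1} \binom{n}{j} p^{n-j} q^j \, m_j^{(k)}, \ \ \ n \ge 1.
\end{equation}

\begin{Lem}\label{lem:pole1}
Let $\ell > N$, and let $p = \alpha$ be a root of $D_{\ell}$.
Then $v(\alpha) = -1$, $D_n (\alpha) \ne 0$ for $1 \le n < \ell$, and $D_{\ell} \, m_{\ell}^{(k)}$ is finite and nonzero at $\alpha$.
\end{Lem}

\begin{proof}
We have $D_{\ell} = N - 1 - \sum_{j=1}^{\ell - 1} \binom{\ell}{j} (-p)^j$.
Its constant term is an $\ell$-adic unit, and its other coefficients have valuation $\ell - 1$.
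The Newton polygon gives $v(\alpha) = -1$, and hence $v(1 - \alpha) = -1$.

Let $1 \le n < \ell$.
The leading term of $D_n$ is $-2 p^n$ for even $n$, $-n p^{n-1}$ for odd $n \ge 3$, and $N - 1$ for $n = 1$.
Hence $v(D_n (\alpha))$ is $-n$ for even $n$, and $-n+1$ for odd $n$.
By \eqref{eq:moment} and induction,
\[ v \bigl( m_n^{(k)} (\alpha) \bigr) \ge - \lceil n/2 \rceil \ge - (\ell - 1)/2. \]
On the right hand side of \eqref{eq:moment} for $n = \ell$, the term $j = 0$ has valuation $- \ell$.
Every other term has valuation at least $(\ell - 1) - \ell - (\ell - 1)/2 > - \ell$.
Thus the sum is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trans} (1)]
Suppose that the function is differentially algebraic.
By \eqref{eq:case1}, so is $\epsilon \mapsto \int u_1 \, d\nu_{\epsilon}$.
By Lemmas \ref{lem:formal} and \ref{lem:Hurwitz}, $a[u_1]$ is tame for $R = \mathbb{Q}[r_1, \dots, r_{N-1}]$.
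Substitute $r_0 = p$, $r_1 = q$, and $r_i = 0$ for $i \ge 2$, so that $\Delta_n = D_n / N$.
By $(*)$, it suffices to show that, after this substitution, $a_{\ell}$ has a pole at the number $\alpha$ of Lemma \ref{lem:pole1}, for every prime $\ell > N$.

We first find $U(y,0)$.
Let $m$ be the linear functional on polynomials in $x$ with $m(x^n) = m_n^{(N-2)}$.
By \eqref{eq:moment}, $m(\phi) = N^{-1} \sum_i m(\phi (b_i + r_i x))$ for every polynomial $\phi$.
For $\epsilon = 0$,
\[ \log (1 + (b_i + r_i x) y) = \log (1 + b_i y) + \log (1 + x \widetilde{H}_i (y)). \]
Apply $m$ to each coefficient in $y$, and average over $i$.
This shows that $m(\log (1 + xy))$ solves $U - PU = u_1$ for $\epsilon = 0$.
That equation is triangular with diagonal entries $\Delta_n$, and so this series is $U(y,0)$.
Its coefficient of $y^{\ell}$ is $m_{\ell}^{(N-2)} / \ell$.
By \eqref{eq:degree}, the coefficient of $y^{\ell}$ in $V_{\ell}$ is therefore $\Delta_{\ell} \, m_{\ell}^{(N-2)} / \ell$.

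Next, let $m^*$ be the linear functional on homogeneous polynomials of degree $\ell$ with $m^* (y^j \epsilon^{\ell - j}) = p^{-j} m_j^{(0)}$.
For $j \ge 1$,
\[ \overline{P} (y^j \epsilon^{\ell - j}) = N^{-1} \bigl( (py)^j + (qy + \epsilon)^j \bigr) \epsilon^{\ell - j}, \]
and so \eqref{eq:moment} gives $m^* \circ \overline{P} = m^*$.
Hence $a_{\ell} = m^* (V_{\ell})$ by \eqref{eq:degree}.
By Lemmas \ref{lem:formal} (1) and \ref{lem:pole1}, the coefficients of $V_{\ell}$ and the functions $p^{-j} m_j^{(0)}$, $j < \ell$, are regular at $\alpha$.
Thus $a_{\ell}$ differs from
\[ \frac{\bigl( D_{\ell} \, m_{\ell}^{(N-2)} \bigr) \bigl( D_{\ell} \, m_{\ell}^{(0)} \bigr)}{N \ell \, p^{\ell} D_{\ell}} \]
by a function regular at $\alpha$.
By Lemma \ref{lem:pole1}, it has a pole there.
\end{proof}

\subsection{Case 2}

Let $E_n \coloneqq 1 - p^n - q^n$.
Define $F_n \in \mathbb{Q}(q)$ by
\begin{equation}\label{eq:F}
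E_n F_n = p - p^n + \sum_{j=2}^{n-1} \binom{n}{j} p^{n-j} q^j F_j, \ \ \ n \ge 2.
\end{equation}

\begin{Lem}\label{lem:pole2}
$F_{2 \ell}$ has a pole at a point $q = \alpha$ with $v(\alpha) = 1$.
\end{Lem}

\begin{proof}
The polynomial $E_{2 \ell} / q \in \mathbb{Z}[q]$ has constant term $2 \ell$.
Its coefficients of $q, \dots, q^{\ell - 2}$ are divisible by $\ell$, and its coefficient of $q^{\ell - 1}$ is $\binom{2 \ell}{\ell} \equiv 2 \pmod{\ell}$.
By the Newton polygon, it has a root $\alpha$ with $v(\alpha) = 1$.
We evaluate at $q = \alpha$, and write $O(\alpha^j)$ for a number of valuation at least $j$.
The equation $E_{2 \ell} = 0$ gives
\[ \alpha^{\ell - 1} / \ell = -1 + O(\alpha). \]
For $n \ge 2$, we have
\[ p - p^n = (n-1) \alpha + O(\alpha^2), \ \ \ E_n = n \alpha + O(\alpha^2). \]
In particular, $v(E_n) = 1$ for $2 \le n < 2 \ell$ with $n \ne \ell$.
Moreover,
\[ E_{\ell} = - \sum_{j=1}^{\ell - 1} \binom{\ell}{j} (- \alpha)^j = \ell \alpha \, (1 + O(\alpha)). \]
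Now \eqref{eq:F} shows successively that $F_n = O(1)$ for $n < \ell$, that
\[ F_{\ell} = - \ell^{-1} (1 + O(\alpha)), \ \ \ \alpha^{\ell} F_{\ell} = \alpha + O(\alpha^2), \]
and that $F_n = O(1)$ for $\ell < n < 2 \ell$.
For $n = 2 \ell$, the right hand side of \eqref{eq:F} is therefore
\[ (2 \ell - 1) \alpha + \binom{2 \ell}{\ell} \alpha + O(\alpha^2) = \alpha + O(\alpha^2) \ne 0. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trans} (2)]
Suppose that the function is differentially algebraic.
Let $\xi_i \coloneqq \log r_i$ and $R = \mathbb{Q}[r_1, \dots, r_{N-1}, \xi_0, \dots, \xi_{N-1}]$.
We have $u_2 = u_* - \sum_i \xi_i \widetilde{G}_i$, where the coefficients of $u_*$ are rational polynomials in $r$.
By \eqref{eq:case2} and Lemmas \ref{lem:formal} and \ref{lem:Hurwitz}, the series
\[ a[u_2] = a[u_*] - \sum_i \xi_i \, a[\widetilde{G}_i] \]
is tame.
Its denominators do not involve the variables $\xi_i$, and so $a[\widetilde{G}_0]$ is tame.
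Let $U$ be the series in \eqref{eq:Poisson} for $u = \widetilde{G}_0$.
Putting $y = 0$ there, we obtain
\[ a[\widetilde{G}_0] = r_0 + r_1 U(\epsilon, \epsilon). \]
Hence $U(\epsilon, \epsilon)$ is tame, and $(*)$ applies to it.

Since $N \ge 3$, we can substitute $r_0 = p$, $r_2 = q$, and $r_i = 0$ for all other $i$.
Then $\Delta_n = E_{n+1} \ne 0$ and $W_1 = 0$.
Thus $P$ no longer involves $\epsilon$, and, by the uniqueness, neither does $U$.
The equation \eqref{eq:Poisson} becomes
\[ U(y) - \frac{p(1+y)}{1 + py} \, U(py) - \frac{q}{1 + py} \, U \Bigl( \frac{qy}{1 + py} \Bigr) = \frac{pqy}{1 + py}. \]
For $V(y) \coloneqq y \, U(y) / (1+y)$, this reads
\[ V(y) - V(py) - \frac{1}{1 + py} \, V \Bigl( \frac{qy}{1 + py} \Bigr) = \frac{pq y^2}{(1+y)(1 + py)}. \]
Comparing the coefficients of $(-y)^n$ with \eqref{eq:F}, we find that $V(y) = \sum_{n \ge 2} F_n (-y)^n$.
Each $F_n$ is thus an integer linear combination of coefficients of $U$.
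By $(*)$, the poles of the $F_n$ have bounded degrees over $\mathbb{Q}$.
This contradicts Lemma \ref{lem:pole2} for large $\ell$.
\end{proof}

It remains to see that the independence conditions hold for almost every $r$.
Suppose that a polynomial relation between the functions $r_1, \dots, r_{N-1}, \log r_0, \dots, \log r_{N-1}$ holds on the simplex.
Analytic continuation around the distinct hyperplanes $r_i = 0$ adds arbitrary integer multiples of $2 \pi \sqrt{-1}$ to the logarithms, and so the polynomial is zero.
Hence each of the countably many nonzero rational polynomials gives a nonzero analytic function of $r$, whose zero set is null.
This completes the proof of Theorem \ref{thm:trans}.

\begin{proof}[Proof of Corollary \ref{cor:trans}]
Let $\partial$ be the derivative with respect to the coefficient $c_1$ of $f$ for the first two functions, and of $g$ for the third.
Suppose that one of them is differentially algebraic on an open set.
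Then finitely many of $\mathcal{D}, \partial \mathcal{D}, \partial^2 \mathcal{D}, \dots$ satisfy a nontrivial polynomial relation with constant coefficients there.
By analyticity and connectedness, the relation holds on the whole domain.
Its restriction to the families in Theorem \ref{thm:trans} gives a contradiction.
\end{proof}

\section{Remarks}\label{sec:rem}

\begin{Rem}[Limits per letter]
Proposition \ref{prop:LLN} for $\Phi (\zeta, \beta) = |\beta|$ gives $|B_1 \cdots B_k| / k \to \nu (X)$.
By Proposition \ref{prop:limits} and monotonicity, if $h \in \{f,g\}$ and $\lambda_h < \infty$, then
\[ \lim_{n \to \infty} \frac{- \log |I_{\omega | n}^h|}{n} = \frac{\lambda_h}{\nu (X)} \]
for almost every $\omega$.
This contains the two limits in \cite[Theorem 1.1]{O26} and the vanishing limit in \cite[Theorem 1.3 (1)]{O26}.
If $\nu (X) = \infty$ and $\lambda_f < \infty$, then both limits are $0$ and do not determine the dimension, whereas Theorem \ref{thm:dim} does.
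\end{Rem}

\begin{Exa}
Let $N = 2$, and let
\[ f_0 (x) = g_0 (x) = \frac{x}{1+x}, \ \ \ f_1 (x) = \frac{1}{2-x}, \ \ \ g_1 (x) = \frac{x+1}{2}. \]
These are parabolic LF systems with $(\kappa_0^f, \kappa_1^f) = (1,1)$ and $(\kappa_0^g, \kappa_1^g) = (1, 1/2)$.
Since conjugation by $\psi_s$ preserves $\kappa_0$ and $\kappa_1$, the solution is not linear fractional.
The measure $\nu$ is infinite, and Theorem \ref{thm:sing} gives $0 < \dim_H \mu_{\varphi} < 1$.
If $f$ and $g$ are exchanged, then the dimension is $0$.
\end{Exa}

\begin{Rem}[The dyadic source]\label{rem:two}
Let $N = 2$ and $f = h^*$, and let $g$ be any admissible system, with $\kappa_e \coloneqq \kappa_e^g$.
If $g$ is parabolic, then the dimension is $0$.
Otherwise, the computation in \cite[Remark 6.9]{O26} carries over as follows.
Conjugating $g$ by some $\psi_s$ replaces $\mu_{\varphi}$ by an equivalent measure, and so we may assume that $b_1 = 1/2$.
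Then
\[ G_0 (t) = \frac{t}{1+t}, \ \ \ H_0 (t) = \kappa_0 (1+t), \ \ \ H_1 (t) = \frac{t}{\kappa_1 (1+t)}. \]
The fixed points $t_0 = \kappa_0 / (1 - \kappa_0)$ and $t_1 = (1 - \kappa_1) / \kappa_1$ satisfy $H_0 (t_1) = H_1 (t_0)$, and so the two dual maps tile the interval between them.
By Lemma \ref{lem:id} (2), $dt/t$ on this interval is stationary.
For the Rogers dilogarithm $L$, the derivative of $2 L(t/(1+t))$ is $S(t)/t$.
Hence, if $\kappa_0 + \kappa_1 \ne 1$, then
\[ \dim_H \mu_{\varphi} = \frac{2 \left( L(\kappa_0) - L(1 - \kappa_1) \right)}{(\log 2) \log \dfrac{\kappa_0 \kappa_1}{(1 - \kappa_0)(1 - \kappa_1)}}. \]
If $\kappa_0 + \kappa_1 = 1$, then $\nu$ is a point mass, and the dimension is $- \kappa_0 \log_2 \kappa_0 - \kappa_1 \log_2 \kappa_1$.
This covers the whole trapping range in the problem of Arcozzi described in \cite[Remark 7.10]{O26}, where the part consisting of LF systems is settled.
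\end{Rem}

\begin{Rem}[The question on closed forms]
The question in \cite[Remark 6.5 (3)]{O26} concerns the Lyapunov exponent $\lambda_f / \nu (X)$ when the dual maps of $g$ tile an interval.
For $N = 2$, this holds on the open set $\kappa_0^g + \kappa_1^g \ne 1$, and there $\lambda_g / \nu (X)$ is given by dilogarithms.
By Corollary \ref{cor:trans}, $\lambda_f / \nu (X)$ is not differentially algebraic on any open set of such pairs.
The corollary concerns the dependence on the coefficients.
It says nothing about an individual value, such as Kinney's constant, and it does not exclude formulas involving infinite series or functions, such as the gamma function, which are not differentially algebraic themselves.
\end{Rem}

\end{document}
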